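\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Oscillating composites with touching interfaces]{Uniform Lipschitz estimates for oscillating composites with touching interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
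We study elliptic systems in a body cut by $N$ interfaces of class $C^{1,\mathrm{Dini}}$, which may touch one another and the boundary. In each component the coefficients are periodic, multiscale or quasiperiodic, with $n$ arbitrary frequencies in total. We prove a Lipschitz estimate that is independent of the frequencies and of the distances between the interfaces. For $C^{1,\alpha}$ interfaces, the logarithm of the best constant has exact order $n+\log N$. The Dini condition on the interfaces cannot be weakened. For interfaces with corners or junctions, we show that the uniform estimate is equivalent to an estimate for piecewise constant coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
A composite material may contain small lengths of two kinds: the gaps between its interfaces, and the periods of the microstructures in its components. One wants a bound for the gradient of a solution that is independent of all of them. Two examples describe what is known.

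\textbf{Example 1:} Touching inclusions. Suppose that the coefficients are H\"older continuous in each of finitely many $C^{1,\alpha}$ components. Y. Li and M. Vogelius \cite{LV} for equations, and Y. Li and L. Nirenberg \cite{LN} for systems, bounded the gradient independently of the gaps. H. Dong and L. Xu \cite{DX} relaxed the hypotheses to Dini conditions. These results rest on the regularity of laminates \cite{CKV}. Their constants depend on the modulus of continuity in each component, and so degenerate when a component carries a fine microstructure.

\textbf{Example 2:} Bicrystals. For one periodic medium, the uniform Lipschitz estimate is due to M. Avellaneda and F. Lin \cite{AL}. Two media joined along a plane were treated by M. Josien \cite{J} and by M. Josien and C. Raithel \cite{JR}. J. Zhuge \cite[Theorem 1.2]{Z} proved the estimate across one $C^{1,\alpha}$ interface between two periodic media with unrelated lattices and scales. His result holds at large scales for measurable coefficients, and at all scales for H\"older coefficients. Convergence rates for several locally periodic components were recently obtained by N. Senik \cite{Se}.

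In the absence of interfaces, periodicity is no longer needed. After the $W^{1,p}$ estimates of \cite{NZ}, W. Niu, Y. Wang, Y. Xu and J. Zhuge \cite{NWXZ} proved the interior Lipschitz estimate for equations with H\"older quasiperiodic coefficients, uniformly in the frequencies. They also note that their result extends to systems and to the boundary.

This paper has three aims: (i) to prove one estimate that allows touching interfaces and arbitrary frequencies at the same time; (ii) to find how its constant grows with the numbers of interfaces and frequencies; (iii) to decide when the estimate survives for nonsmooth interfaces. The two kinds of small lengths do interact. We will see that thin curved layers can resonate with the microstructure and produce large gradients which neither produces alone.

\subsection{Assumptions and main results}
Let $d\ge2$, $m\ge1$ and $\Lambda\ge1$. A tensor $A$ is a measurable field of linear maps of $\R^{m\times d}$. It is \emph{$\Lambda$-elliptic} if
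\[
A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2\quad\text{and}\quad|A\xi|\le\Lambda|\xi|\qquad\text{for all }\xi\in\R^{m\times d}.
\]
A \emph{modulus} is a continuous, concave, nondecreasing function on $[0,\infty)$ that vanishes exactly at $0$. We fix moduli $\omega$ and $\varrho$ with
\begin{equation}\label{dini}
\int_0^1\frac{\omega(t)+\varrho(t)}{t}\,dt\le\Lambda .
\end{equation}
For $f$ on a metric space, let $\norm{f}_{C^\omega}=\sup|f|+\sup_{z\ne z'}|f(z)-f(z')|/\omega(\dist(z,z'))$. The torus $\T^n=\R^n/\Z^n$ carries the distance induced by the maximum norm, and distances on a product are added. We write $x=(x',x_d)$. For $n,N\ge1$, our assumptions are as follows.

\begin{itemize}
\item[(A1)] The functions $\psi_1\le\dots\le\psi_N$ are $C^1$ on $\{|x'|\le1\}$, $|\nabla\psi_j|\le\Lambda$, and $\nabla\psi_j$ has modulus of continuity $\varrho$. With $\psi_0=-\infty$ and $\psi_{N+1}=\infty$, set
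\[
S_j=B_1\cap\{x_d=\psi_j(x')\},\qquad \Omega_j=B_1\cap\{\psi_j(x')<x_d<\psi_{j+1}(x')\}.
\]
\item[(A2)] For an arbitrary matrix $M\in\R^{n\times d}$,
\[
A(x)=A_j(x,Mx),\qquad h(x)=h_j(x,Mx)\qquad\text{in }\Omega_j,\quad 0\le j\le N,
\]
where $A_j$ and $h_j$ are defined on $\overline{B_1}\times\T^n$. Each $A_j$ is $\Lambda$-elliptic and has modulus of continuity $\omega$.
\item[(A3)] The transmission data $g_j$ are functions on $\{|x'|\le1\}$, and
\[
\cB:=\max_j\norm{h_j}_{C^\omega}+\sum_j\norm{g_j}_{C^\omega}<\infty .
\]
\end{itemize}

Assumption (A1) is the local form of the geometry in Example 1. Assumption (A2) includes periodic phases $A_j(x/\e_j)$ with unrelated lattices and scales, as one sees by stacking their frequencies in $M$. It also includes phases $A_j(x,x/\e_1,\dots,x/\e_k)$ without separation of scales.

We consider $u\in H^1(D;\R^m)$ such that
\begin{equation}\label{TP}
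\int_DA\nabla u\cdot\nabla\phi=\int_Dh\cdot\nabla\phi+\sum_{j=1}^N\int_{S_j}g_j\cdot\phi\,dS
\end{equation}
in one of three settings:
\begin{itemize}
\item \emph{interior}: $D=B_1$ and $\phi\in C_c^\infty(B_1)$;
\item \emph{Dirichlet}: $D=B_1\cap\{x_d>\psi_1\}$, $u=0$ on $S_1$, and $\phi\in C_c^\infty(D)$;
\item \emph{Neumann}: $D=B_1\cap\{x_d>\psi_1\}$ and $\phi\in C_c^\infty(B_1)$.
\end{itemize}
Thus $g_j$ prescribes the jump of the normal component of $A\nabla u-h$ on $S_j$.

\begin{theorem}\label{thm.main}
Assume \eqref{dini} and \textup{(A1)--(A3)}. In each of the three settings,
\begin{equation}\label{main}
\norm{\nabla u}_{L^\infty(D\cap B_{1/2})}\le C\big(\norm{\nabla u}_{L^2(D)}+\cB\big),
\end{equation}
where the constant has the following properties.
\begin{itemize}
\item[(i)] It depends only on $d,m,\Lambda,n$ and $N$.
\item[(ii)] If $\varrho(t)\le\Lambda t^\alpha$ on $[0,1]$ for some $\alpha\in(0,1]$, then one may take $C=C_0^{\,n}N^{d/\alpha}$, with $C_0=C_0(d,m,\Lambda,\alpha)$.
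\item[(iii)] If the graphs of the $\psi_j$ are parallel hyperplanes, then one may take $C=C_0^{\,n}$ for every $N$, with $C_0=C_0(d,m,\Lambda)$.
\end{itemize}
\end{theorem}

Above its period, a periodic phase needs no regularity.

\begin{theorem}\label{thm.large}
Consider the interior setting, and let $0<\e\le1/2$. For $j$ in some subset $\mathcal J$ of $\{0,\dots,N\}$, replace \textup{(A2)} by the following assumption: $h_j$ depends only on $x$, and $A$ agrees in $\Omega_j$ with a measurable $\Lambda$-elliptic tensor which is periodic with respect to a parallelotope of diameter at most $\e$. Then, for $x_0\in B_{1/2}$ and $\e\le r\le1/2$,
\[
\Big(\fint_{B_r(x_0)}|\nabla u|^2\Big)^{1/2}\le C(d,m,\Lambda,n,N)\big(\norm{\nabla u}_{L^2(B_1)}+\cB\big).
\]
\end{theorem}

After localization, the three parts of \cite[Theorem 1.2]{Z} are the interior case of these theorems with $N=1$, periodic phases and power moduli. (In \cite{Z} the jump is prescribed for $A\nabla u$. To match the two formulations, subtract a constant from $h$ on each side and include the normal jump of $h$ in $g_1$.)

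Next we allow corners, junctions and rough interfaces. Here the gradient may be unbounded even for piecewise constant coefficients, so the question is whether oscillation creates any further obstruction. We call $v\in H^1$ \emph{$A$-harmonic} if $\nabla\cdot(A\nabla v)=0$.

\begin{definition}
A tensor $A$ has the \emph{Lipschitz property} in $U$, with constant $L\ge1$, if
\[
\norm{\nabla v}_{L^\infty(B_{r/2}(x))}\le L\Big(\fint_{B_r(x)}|\nabla v|^2\Big)^{1/2}
\]
whenever $v$ is $A$-harmonic in a ball $B_r(x)\subset U$. An open set $E\subset B_1$ has \emph{thin boundary} if there are $K_0>0$ and $\mu\in(0,1]$ such that
\[
\big|\{z\in E\cap B_r(x):\dist(z,B_1\setminus E)<tr\}\big|\le K_0t^\mu r^d
\]
for all $B_r(x)\subset B_1$ and $0<t<1$.
\end{definition}

Lipschitz domains have thin boundary. So do the layers $\Omega_j$, with $\mu=1$ and $K_0=K_0(d,\Lambda)$, however narrow they are. We denote the homogenized tensor of a periodic tensor $P$ by $\widehat P$.

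\begin{theorem}\label{thm.criterion}
Let $E_1,\dots,E_J$ be disjoint open sets with thin boundary that cover $B_1$ up to a null set.
\begin{itemize}
\item[(i)] Let $A_1,\dots,A_J$ be $\Lambda$-elliptic tensors on $\R^d$ with modulus $\omega$, each periodic with its own cell of diameter at most $1$. The tensors
\[
\sum_j\one_{E_j}(x)A_j(y_j+x/\e_j),\qquad y_j\in\R^d,\quad\e_j>0,
\]
have the Lipschitz property in $B_1$ with a common constant if and only if the same is true of the piecewise constant tensors $\sum_j\one_{E_j}C_j$ with $C_j\in\{\widehat A_j\}\cup A_j(\R^d)$.
\item[(ii)] Suppose that all $2\Lambda^3$-elliptic tensors for $2m$ equations that are constant on each $E_j$ have the Lipschitz property in $B_1$ with a common constant. Let $A_1,\dots,A_J$ be $\Lambda$-elliptic tensors on $\T^n$, for $m$ equations, with modulus $\omega$. Then $\sum_j\one_{E_j}(x)A_j(Mx)$ has the Lipschitz property in $B_1$, with a constant independent of $M$ and of the $A_j$.
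\end{itemize}
\end{theorem}

By (ii), such a partition admits uniform Lipschitz estimates for all piecewise quasiperiodic Dini systems exactly when it admits them for all piecewise constant systems. Our last result concerns the sharpness of Theorem \ref{thm.main}.

\begin{theorem}\label{thm.sharp}
Consider the interior setting with $d=2$ and $m=1$. There are absolute constants $\Lambda,c>0$ for which the following hold, where $C(n,N)$ is the best constant in \eqref{main} for $\omega(t)=\varrho(t)=\Lambda t/2$ and $\cB=0$.
\begin{itemize}
\item[(i)] $C(n,N)\ge ce^{cn}$. Exponential growth also occurs for $N=n$ parallel lines separating purely periodic phases.
\item[(ii)] $C(n,N)\ge cN^c$. This occurs with two materials of the same period, separated by level curves of a function that tends to $x_2$ in $C^2$ as $N\to\infty$.
\item[(iii)] For every modulus $\varrho$ with $\int_0^1\varrho(t)\,dt/t=\infty$, there is one interface satisfying \textup{(A1)} and a solution whose gradient is unbounded in $B_{1/2}$, with $A=I$, $g_1=0$ and $h$ piecewise constant.
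\end{itemize}
\end{theorem}

The examples extend to all $d$ and $m$ by adding inactive variables and components. Hence, for $C^{1,\alpha}$ interfaces, the logarithm of the best constant is comparable to $n+\log N$ as $n+N\to\infty$. We do not claim that the exponent $d/\alpha$ is optimal.

\subsection{Ideas of the proof}
The method of \cite{Z} compares $u$ with piecewise linear solutions of a homogenized problem. With arbitrarily many layers, the errors from homogenizing each layer separately add up. For flat layers we therefore do not homogenize at all.

Instead, a pigeonhole argument shows that, outside $O(n\log(1/\eta))$ of the scales $r=\theta^k$, the medium is within $C\omega(\eta)$ of one with tangential period at most $\eta r$. Approximation by periodic media appears in \cite{NZ}. A count of resonant scales, in Fourier variables, is central to \cite{NWXZ}. The plane-like solutions of our approximating media change from scale to scale. We label them by their mean tangential gradient and mean normal flux, the familiar variables of lamination theory \cite{CKV,T}. A div--curl argument in the manner of Murat and Tartar \cite{T} shows that solutions with the same label are close. The excess decay is then proved by compactness, as in \cite{AL}, using differences over one period, as in \cite{MS}.

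Seen from a fixed point, curved interfaces differ from flat ones on a set of small density. The Dini condition requires an error that is linear in this density, whereas the energy method gives at best its square root. We gain the other half by duality, as in the theory of small inclusions \cite{CV}. The same estimate handles the boundary, which we flatten by a map that moves only a set of small density and so leaves the oscillations intact elsewhere.

Section 2 collects reductions and an iteration lemma. Section 3 treats flat interfaces, and Section 4 contains two homogenization lemmas. Theorems \ref{thm.main}, \ref{thm.large} and \ref{thm.criterion} are proved in Section 5, and Theorem \ref{thm.sharp} in Section 6.

\section{Weak solutions}

Unless stated otherwise, tensors are $\Lambda$-elliptic and $C$ depends only on $d,m,\Lambda$. Balls without a specified center are concentric. We write
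\[
\norm{f}_E=\Big(\fint_E|f|^2\Big)^{1/2},\qquad\Phi(u;r)=\frac1r\inf_{c\in\R^m}\fint_{B_r}|u-c| .
\]
The Poincar\'e inequality gives $\Phi(u;r)\le C\norm{\nabla u}_{B_r}$. We use the Caccioppoli inequality in its standard $L^1$ form: if $\nabla\cdot(A\nabla w)=\nabla\cdot F$ in $B_{2r}$, then
\begin{equation}\label{cacc}
\norm{\nabla w}_{B_r}\le C\big(\Phi(w;2r)+\norm{F}_{B_{2r}}\big).
\end{equation}
Consequently, the Lipschitz property with constant $L$ implies
\begin{equation}\label{PhiLip}
\Phi(v;r)\le CL\,\Phi(v;R),\qquad 0<r\le R,
\end{equation}
for $v$ that is $A$-harmonic in $B_R\subset U$. Conversely, by \eqref{cacc} and Lebesgue differentiation, such a bound in all balls implies the Lipschitz property. Note also that concavity gives $\omega(at)\le a\omega(t)$ for $a\ge1$, and $\sum_{j\ge0}\omega(2^{-j})\le2\Lambda$. The same holds for $\varrho$.

\subsection{Three reductions}\label{sec.red}

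(R1) \emph{Removing $g_j$.} We use a form of an observation of H. Dong \cite{D}. With $\tilde g_j=g_j\sqrt{1+|\nabla\psi_j|^2}$ and $\phi\in C_c^\infty(B_1)$,
\[
\int_{S_j}g_j\cdot\phi\,dS=-\int_{\{x_d>\psi_j\}}\tilde g_j(x')\cdot\partial_d\phi .
\]
We may therefore replace $g_j$ by $0$, $h_j$ by $h_j-\sum_{i\le j}\tilde g_i\otimes e_d$, and $\omega$ by $\omega+\varrho$. This multiplies $\cB$ by at most $C$.

(R2) \emph{Removing the slow variable.} Fix a Lipschitz map $\gamma:\T^d\to\overline{B_1}$ with $\gamma(x/4)=x$ for $x\in B_1$. Then $A_j(x,Mx)=A_j(\gamma(x/4),Mx)$, and likewise for $h_j$. After replacing $n$ by $n+d$ and $\omega$ by $C\omega$, we may assume that $A_j$ and $h_j$ are functions on the torus alone.

(R3) \emph{Removing $h$.} Suppose that $\nabla\cdot(A\nabla u)=\nabla\cdot h$ and $|h|\le\Lambda^{-1}$. Then $\tilde u=(u,x_1)$ is harmonic for the $2\Lambda$-elliptic tensor
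\[
\tilde A(\xi,\zeta)=(A\xi-\zeta_1h,\ \zeta),\qquad(\xi,\zeta)\in\R^{m\times d}\times\R^d,
\]
of a system with $m+1$ equations.

\subsection{An iteration lemma}
The next lemma asks nothing of the reference tensor beyond the Lipschitz property.

\begin{lemma}\label{lem.iter}
Let $A^0$ have the Lipschitz property in $B_R$ with constant $L$, and let $r_k=8^{-k}R$. Let $u\in L^1(B_R)$, and let $v_k$ be $A^0$-harmonic in $B_{r_k}$ for $1\le k\le K$. Then
\begin{equation}\label{tele}
\Phi(u;r_K)\le CL\Big(\Phi(u;R)+\sum_{k=1}^K\Phi(u-v_k;r_k)\Big).
\end{equation}
If moreover $\Phi(u-v_k;r_k)\le\delta_k\Phi(u;r_{k-1})$ for each $k$, then
\begin{equation}\label{gron}
\Phi(u;r)\le CL\exp\Big(CL\sum_{k=1}^K\delta_k\Big)\Phi(u;R),\qquad r_{K+1}\le r\le R .
\end{equation}
\end{lemma}

\begin{proof}
Put $v_0=0$. In $B_{r_K}$ we have $u=(u-v_K)+\sum_{k=1}^K(v_k-v_{k-1})$. By \eqref{PhiLip},
\[
\Phi(v_k-v_{k-1};r_K)\le CL\,\Phi(v_k-v_{k-1};r_k)\le CL\big(\Phi(u-v_k;r_k)+\Phi(u-v_{k-1};r_{k-1})\big).
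\]
Summing gives \eqref{tele}. Since \eqref{tele} also holds with any smaller $K$, the discrete Gronwall inequality gives \eqref{gron} at the radii $r_0,\dots,r_K$. The other radii are comparable to these.
\end{proof}

\section{Flat interfaces}

We call a tensor \emph{layered} if $A(x)=\mathcal A(Mx,x\cdot\nu)$ for a unit vector $\nu$ and some $M\in\R^{n\times d}$, where $\mathcal A(y,t)$ is measurable in $t\in\R$ and has modulus $\omega$ in $y\in\T^n$ for every $t$. This section proves the following.

\begin{theorem}\label{thm.flat}
A layered tensor has the Lipschitz property in $\R^d$ with constant $C^n$.
\end{theorem}

\subsection{Plane-like solutions}
Let $Q_r=(-r,r)^d$. A tensor $P$ has \emph{tangential period} $\ell$ if $P(x+\ell e_i)=P(x)$ for all $i<d$. In that case $\langle\cdot\rangle$ denotes the mean over a period cell in $x'$, which is a function of $x_d$.

Let $\ell\le r$, $Z=(\R/\ell\Z)^{d-1}\times(-2r,2r)$ and $\xi\in\R^{m\times d}$. By the Lax--Milgram theorem there is a unique $p_\xi$ such that $p_\xi-\sum_{i<d}x_i\,\xi e_i$ belongs to $H^1(Z)$, has mean zero, and
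\[
\int_ZP\nabla p_\xi\cdot\nabla\phi=\int_Z\xi e_d\cdot\partial_d\phi\qquad\text{for all }\phi\in H^1(Z).
\]
We call $p_\xi$ the \emph{plane-like solution at scale $r$}. It is linear in $\xi$, it is $P$-harmonic in $\{|x_d|<2r\}$, and $\norm{\nabla p_\xi}_{Q_{2r}}\le C|\xi|$. For a.e.\ $x_d$,
\begin{equation}\label{label}
\langle\partial_ip_\xi\rangle=\xi e_i\quad(i<d),\qquad\langle(P\nabla p_\xi)e_d\rangle=\xi e_d .
\end{equation}
The second identity follows by taking $\phi=\phi(x_d)$.

\begin{lemma}\label{lem.compare}
Let $P,\tilde P$ have tangential periods $\ell,\tilde\ell\le\eta s$, where $\eta\le1$, and suppose that $|P-\tilde P|\le\delta$ in $Q_{2s}$. Let $p,\tilde p$ be plane-like solutions for $P,\tilde P$, at scales at least $s$, with the same $\xi$. Then
\[
\norm{\nabla(p-\tilde p)}_{Q_s}\le C(\delta+\eta^{1/2})\big(\norm{\nabla p}_{Q_{2s}}+\norm{\nabla\tilde p}_{Q_{2s}}\big).
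\]
\end{lemma}

\begin{proof}
Normalize so that $s=1$ and the last factor equals $1$. Write
\[
p=\sum_{i<d}x_i\,\xi e_i+a(x_d)+\chi,\qquad\langle\chi\rangle=0,
\]
and decompose $\tilde p$ in the same way. Then $\norm{a'}_{Q_2}+\norm{\tilde a'}_{Q_2}\le C$. The Poincar\'e inequality in $x'$ gives $\norm{\chi}_{Q_2}+\norm{\tilde\chi}_{Q_2}\le C\eta$.

Take $0\le\varphi\in C_c^\infty(Q_2)$ with $\varphi=1$ on $Q_1$. The field $F=P\nabla p-\tilde P\nabla\tilde p$ is divergence free, so
\[
\int\varphi F\cdot\nabla(p-\tilde p)=-\int(\chi-\tilde\chi)\cdot F\nabla\varphi+\int\varphi\,Fe_d\cdot(a'-\tilde a').
\]
The first term is at most $C\eta$. By \eqref{label}, $Fe_d=f-\tilde f$, where $f=(P\nabla p)e_d-\xi e_d$ and its analogue $\tilde f$ are periodic in $x'$ with mean zero. Subtracting a constant from $\varphi(\cdot,x_d)$ on each period cell gives $|\int\varphi f\,dx'|\le C\eta\langle|f|\rangle$, and likewise for $\tilde f$. By the Cauchy--Schwarz inequality in $x_d$, the second term is also at most $C\eta$.

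Finally, $F=P\nabla(p-\tilde p)+(P-\tilde P)\nabla\tilde p$. Ellipticity and Young's inequality yield $\int\varphi|\nabla(p-\tilde p)|^2\le C(\eta+\delta^2)$.
\end{proof}

\subsection{A basic decay estimate}

\begin{lemma}\label{lem.decay}
There are $C_1\ge1$ and $0<\eta_*\le\theta\le1/4$, depending only on $d,m,\Lambda$, with the following property. Suppose that $P$ has tangential period $\ell\le\eta_*r$ and that $v$ is $P$-harmonic in $Q_r$. Then some plane-like solution $p_\xi$ at scale $r$ satisfies
\[
|\xi|\le C_1\norm{\nabla v}_{Q_r},\qquad\norm{\nabla(v-p_\xi)}_{Q_{\theta r}}\le\tfrac12\norm{\nabla v}_{Q_r}.
\]
\end{lemma}

\begin{proof}
Let $r=1$. Consider any sequence $P_k$ with tangential periods $\ell_k\to0$, and $P_k$-harmonic functions $v_k$ with mean zero and $\norm{\nabla v_k}_{Q_1}=1$. Along a subsequence, $v_k\rightharpoonup v$ in $H^1(Q_1)$ and $P_k\nabla v_k\rightharpoonup F$ in $L^2(Q_1)$, with $\nabla\cdot F=0$.

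Step 1: Regularity of the limit. The tangential difference quotients $D_i$ of step $\ell_k$ commute with multiplication by $P_k$. For each tangential multi-index $\beta$, repeated use of the Caccioppoli inequality therefore bounds $D^\beta\nabla v_k$ and $D^\beta(P_k\nabla v_k)$ in $L^2(Q_{1/2})$ by $C_\beta$, once $k$ is large. Hence all tangential derivatives of $\nabla v$ and $F$ obey the same bounds.

Let $V$ be the matrix with columns $\partial_1v,\dots,\partial_{d-1}v,Fe_d$. We have $\partial_d\partial_iv=\partial_i\partial_dv$ and $\partial_d(Fe_d)=-\sum_{i<d}\partial_i(Fe_i)$. Thus $V$ is bounded in $H^1$ of $x_d$ with values in $H^q$ of $x'$, for every $q$. The Sobolev embedding gives $\norm{V}_{C^{1/2}(Q_{1/2})}\le C_1$, with $C_1=C_1(d,m,\Lambda)$. Set $\xi=V(0)$.

Step 2: Convergence of the energy. Let $w_k=v_k-p_{k,\xi}$, where $p_{k,\xi}$ is the plane-like solution for $P_k$. Along a further subsequence, $w_k\rightharpoonup w$ in $H^1(Q_1)$ and $P_k\nabla w_k\rightharpoonup G$ in $L^2(Q_1)$. By \eqref{label} and $\ell_k\to0$, the columns of $V-\xi$ are $\partial_1w,\dots,\partial_{d-1}w,Ge_d$. Therefore
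\begin{equation}\label{GV}
G\cdot\nabla w\le|V-\xi|\,(|G|+|\nabla w|).
\end{equation}
Let $\theta\le1/4$, and take $\varphi\in C_c^\infty(Q_{2\theta})$ with $0\le\varphi\le1$ and $\varphi=1$ on $Q_\theta$. Since $w_k\to w$ in $L^2$ and the fluxes are divergence free,
\[
\int\varphi P_k\nabla w_k\cdot\nabla w_k=-\int w_k\cdot(P_k\nabla w_k)\nabla\varphi\ \longrightarrow\ \int\varphi\,G\cdot\nabla w=:I .
\]
Ellipticity and weak lower semicontinuity give $\int\varphi(|G|^2+|\nabla w|^2)\le CI$. With \eqref{GV}, this yields $I\le C\int\varphi|V-\xi|^2\le C\theta^{d+1}$. Hence
\[
\limsup_{k\to\infty}\norm{\nabla w_k}_{Q_\theta}\le C_2\theta^{1/2},\qquad C_2=C_2(d,m,\Lambda).
\]
Fix $\theta$ with $C_2\theta^{1/2}\le1/4$. If no $\eta_*$ worked for this $\theta$ and $C_1$, a sequence of counterexamples with $\ell_k\to0$ would contradict the last bound.
\end{proof}

\subsection{Approximate periods and iteration}
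Let $|M|_\infty$ be the largest absolute value of an entry of $M$.

\begin{lemma}\label{lem.period}
Let $M$ be a real matrix with $q$ entries, and let $r_k=\theta^kR$ for $k\ge0$, where $0<\theta\le1/4$. There are $\eta_k\in(0,1]$, $\ell_k\in(0,\eta_kr_k]$ and matrices $M_k$ such that $\ell_kM_k$ has integer entries, $|M-M_k|_\infty\le3\eta_k/r_k$, and
\begin{equation}\label{count}
\sum_{k\ge0}f(\eta_k)\le(2q+1)\sum_{j\ge0}f(2^{-j})
\end{equation}
for every nondecreasing $f\ge0$.
\end{lemma}

\begin{proof}
For an integer $j\ge0$, call $k$ \emph{$j$-good} if there are $\ell\in[2^{-j}r_k/3,\,2^{-j}r_k]$ and an integer matrix $Y$ with $|\ell M-Y|_\infty\le4^{-j}$. Every $k$ is $0$-good.

We claim that at most $2qj$ indices fail to be $j$-good. Otherwise, take $2qj+1$ such indices and put $t_k=\frac232^{-j}r_k$. The $2^{2qj+1}$ subset sums $t$ of these numbers give points $tM\in\T^q$. The torus is a union of $2^{2qj}$ cubes of side $4^{-j}$, so two different subsets give points in the same cube. Let $\ell$ be the absolute difference of their sums, and let $k$ be the smallest index in their symmetric difference. Since $\sum_{i\ge1}\theta^i\le1/3$, we have $\frac23t_k\le\ell\le\frac43t_k$. Thus $k$ is $j$-good, a contradiction.

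Let $j_k$ be the largest $j\le k$ for which $k$ is $j$-good, and let $\ell_k,Y_k$ be the corresponding number and matrix. Set $\eta_k=2^{-j_k}$ and $M_k=Y_k/\ell_k$. Then $|M-M_k|_\infty\le\eta_k^2/\ell_k\le3\eta_k/r_k$.

If $j_k\le j$, then either $k\le j$ or $k$ is not $(j+1)$-good. Hence $\#\{k:j_k\le j\}\le(2q+1)(j+1)$. In the nondecreasing rearrangement of $(j_k)$, the term with index $i\ge0$ is therefore at least $\lfloor i/(2q+1)\rfloor$. This proves \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.flat}]
The class of layered tensors is invariant under rotations, translations and dilations. We may take $\nu=e_d$ and absorb $x_dMe_d$ into the second argument, so that $A=\mathcal A(Mx',x_d)$ with $M\in\R^{n\times(d-1)}$. Let $\theta$ be given by Lemma \ref{lem.decay} and let $r_k=\theta^k$. It suffices to prove that
\[
\sup_k\norm{\nabla u}_{Q_{r_k}}\le C^n\norm{\nabla u}_{Q_1}
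\]
for every $u$ that is $A$-harmonic in $Q_1$.

Apply Lemma \ref{lem.period}, and set $P_k(x)=\mathcal A(M_kx',x_d)$ and $\delta_k=\omega(\eta_k)+\eta_k^{1/2}$. Then $P_k$ has tangential period $\ell_k\le\eta_kr_k$, and
\[
|A-P_k|\le C\delta_k\ \text{ in }Q_{2r_k},\qquad\delta_k\le C,\qquad\sum_k\delta_k\le Cn .
\]
Let $p^k_\xi$ be the plane-like solutions for $P_k$ at scale $r_k$. Starting from $\xi_0=0$, we construct $\xi_k$ so that the excess $H_k=\norm{\nabla(u-p^k_{\xi_k})}_{Q_{r_k}}$ and the quantity $X_k=|\xi_k|+2C_1H_k$ satisfy
\begin{equation}\label{step}
H_{k+1}\le\tfrac12H_k+C(\delta_k+\delta_{k+1})X_k,\qquad|\xi_{k+1}-\xi_k|\le C_1H_k+C\delta_kX_k .
\end{equation}
Note that $\norm{\nabla u}_{Q_{r_k}}\le CX_k$.

If $\eta_k>\eta_*$, take $\xi_{k+1}=\xi_k$. Then \eqref{step} holds because $H_{k+1}\le CX_k$ and $\delta_k\ge\eta_*^{1/2}$.

If $\eta_k\le\eta_*$, let $v$ be $P_k$-harmonic in $Q_{r_k}$ with the boundary values of $u-p^k_{\xi_k}$. Since $\nabla\cdot(P_k\nabla u)=\nabla\cdot((P_k-A)\nabla u)$, the energy estimate gives
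\[
\norm{\nabla(u-p^k_{\xi_k}-v)}_{Q_{r_k}}\le C\delta_kX_k,\qquad\norm{\nabla v}_{Q_{r_k}}\le H_k+C\delta_kX_k .
\]
Lemma \ref{lem.decay} provides $\zeta$ with
\[
|\zeta|\le C_1H_k+C\delta_kX_k,\qquad\norm{\nabla(v-p^k_\zeta)}_{Q_{r_{k+1}}}\le\tfrac12H_k+C\delta_kX_k .
\]
Put $\xi_{k+1}=\xi_k+\zeta$. Lemma \ref{lem.compare}, with $s=r_{k+1}$ and $\eta=\max\{\eta_k/\theta,\eta_{k+1}\}$, gives
\[
\norm{\nabla(p^k_{\xi_{k+1}}-p^{k+1}_{\xi_{k+1}})}_{Q_{r_{k+1}}}\le C(\delta_k+\delta_{k+1})X_k .
\]
The last three displays imply \eqref{step}.

By \eqref{step}, $X_{k+1}\le(1+C\delta_k+C\delta_{k+1})X_k$. Hence $X_k\le e^{Cn}X_0=2C_1e^{Cn}\norm{\nabla u}_{Q_1}$.
\end{proof}

\section{Homogenization}

This section is needed only for Theorems \ref{thm.large} and \ref{thm.criterion}. We recall some standard facts; see \cite{Sh}. Let $P$ be periodic with a cell of diameter at most $\eta$. Its corrector $\chi$ and flux corrector $\phi$ are periodic, have mean zero, and satisfy
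\[
P\big(\xi+\nabla(\chi\xi)\big)-\widehat P\xi=\nabla\cdot(\phi\xi),\qquad\xi\in\R^{m\times d},
\]
where $\phi\xi$ is skew-symmetric in its two spatial indices. By the energy estimates and the Poincar\'e inequality on the convex cell, the mean of $|\chi|^2+|\phi|^2$ is at most $C\eta^2$. The tensor $\widehat P$ is $\Lambda^3$-elliptic, and $\widehat{P^*}=(\widehat P)^*$.

The first lemma is a two-scale expansion with a cutoff in each component, as in \cite[Section 4]{Z}. Outside the periodic components the tensor is arbitrary.

\begin{lemma}\label{lem.hom}
Let $E_1,\dots,E_J$ be disjoint open sets with thin boundary, and let $B_{8r}(x_0)\subset B_1$. Let $P_j$ be periodic with cells of diameter at most $\eta r$. Suppose that $A$ and a $\Lambda^3$-elliptic tensor $\bar A$ satisfy, in $B_{8r}(x_0)$,
\[
|A-P_j|\le\delta\ \text{ and }\ \bar A=\widehat P_j\quad\text{on }E_j,\qquad|A-\bar A|\le\delta\quad\text{off }\textstyle\bigcup_jE_j .
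\]
If $u$ is $A$-harmonic in $B_{8r}(x_0)$, there is an $\bar A$-harmonic $v$ in $B_r(x_0)$ with
\[
\Phi(u-v;r)\le C(\delta+\eta^\sigma)\Phi(u;8r).
\]
Here $C$ and $\sigma\in(0,1/2]$ may also depend on $J,K_0,\mu$.
\end{lemma}

\begin{proof}
If $\eta\ge1$, take $v=0$. Otherwise, rescale to $x_0=0$ and $r=1$, and normalize so that $\Phi(u;8)=1$. Let $v\in u+H^1_0(B_1)$ be $\bar A$-harmonic. By \eqref{cacc} and Meyers' interior and global estimates \cite{M} (see \cite{Sh} for systems), there is $p>2$ such that
\[
\norm{\nabla v}_{L^p(B_1)}\le C\norm{\nabla u}_{L^p(B_1)}\le C\norm{\nabla u}_{L^2(B_2)}\le C .
\]
For $t\in(0,1)$, let $\zeta_j\in C_c^\infty(E_j\cap B_1)$ satisfy $0\le\zeta_j\le1$ and $|\nabla\zeta_j|\le C/t$. Choose it to vanish within distance $t$ of $\partial(E_j\cap B_1)$ and to equal $1$ at the points of $E_j\cap B_1$ at distance more than $2t$. Put $G_j=\zeta_j\nabla v$. In $E_j\cap B_1$ the function $v$ solves a system with constant coefficients, so $|G_j|+t|\nabla G_j|\le Ct^{-d/2}$.

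Let $P=P_j$ on $E_j$ and $P=\bar A$ elsewhere, and let $\tilde v=v+\sum_j\chi_jG_j$. Then
\[
P\nabla\tilde v-\bar A\nabla v=\sum_j\Big[\one_{E_j}(1-\zeta_j)(P_j-\widehat P_j)\nabla v+P_j\chi_j\nabla G_j-\phi_j\nabla G_j+\nabla\cdot(\phi_jG_j)\Big].
\]
The last term is divergence free by skew-symmetry. The first is supported in a set of measure at most $Ct^\mu$. Since $u-\tilde v\in H^1_0(B_1)$ and $|A-P|\le\delta$, the energy estimate and H\"older's inequality give
\[
\norm{\nabla(u-\tilde v)}_{L^2(B_1)}\le C\big(\delta+t^{\mu(1/2-1/p)}+\eta t^{-1-d/2}\big).
\]
Also $\norm{\tilde v-v}_{L^2(B_1)}\le C\eta t^{-d/2}$. The choice $t=\eta^{1/(d+2)}$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem.hat}
Let $P,\tilde P$ be periodic with cells of diameter at most $\eta s$. If $|P-\tilde P|\le\delta$ in a ball of radius $s$, then $|\widehat P-\widehat{\tilde P}|\le C(\delta+\eta)$.
\end{lemma}

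\begin{proof}
We may assume that $s=1$ and $\eta\le1$. Let $\varphi$ be a fixed smooth function supported in the ball, with $\int\varphi=1$. For unit $\xi,\zeta$, let $q=\xi x+\chi\xi$ and $\tilde q=\zeta x+\tilde\chi\zeta$, where $\chi$ and $\tilde\chi$ are the correctors of $P$ and $\tilde P^*$. The field $P\nabla q$ is periodic and divergence free, with mean $\widehat P\xi$. Hence
\[
\int\varphi P\nabla q\cdot\nabla\tilde q=\int\varphi P\nabla q\cdot\zeta-\int\tilde\chi\zeta\cdot(P\nabla q)\nabla\varphi=\widehat P\xi\cdot\zeta+O(\eta).
\]
In the same way, $\int\varphi\nabla q\cdot\tilde P^*\nabla\tilde q=\widehat{\tilde P}\xi\cdot\zeta+O(\eta)$. The two integrals differ by at most $C\delta$.
\end{proof}

\section{Uniform Lipschitz estimates}

\subsection{Interface stability}
The error in the next lemma is linear in the $L^1$ distance between the tensors. No bound on $\nabla u$ is assumed.

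\begin{lemma}\label{lem.L1}
Suppose that $A^0$ and its adjoint have the Lipschitz property in $B_{8r}$ with constant $L$. If $u$ is $A$-harmonic in $B_{8r}$, there is an $A^0$-harmonic $v$ in $B_r$ with
\[
\Phi(u-v;r)\le CL^2\beta\,\Phi(u;8r),\qquad\beta=\fint_{B_{8r}}|A-A^0| .
\]
\end{lemma}

\begin{proof}
Normalize so that $r=1$ and $\Phi(u;8)=1$. Then $\norm{\nabla u}_{B_4}\le C$. For $s\in\{1,4\}$, let $w_s\in H^1_0(B_{2s})$ solve
\[
\nabla\cdot(A^0\nabla w_s)=\nabla\cdot\big(\one_{B_s}(A^0-A)\nabla u\big).
\]
Then $v_s=u-w_s$ is $A^0$-harmonic in $B_s$.

Step 1: Duality. Let $|f|\le1$, and let $z\in H^1_0(B_{2s})$ solve $\nabla\cdot((A^0)^*\nabla z)=f$. Center the balls at any point of $B_s$. We apply \eqref{tele} to $z$ with $R=1$, using the $(A^0)^*$-harmonic functions with the boundary values of $z$ on $\partial B_{r_k}$. By the energy estimate, the $k$th error is at most $Cr_k$. Thus $\Phi(z;r_K)\le CL$ for all $K$. In $B_{r_K}$, $f$ is the divergence of a field bounded by $Cr_K$, so \eqref{cacc} gives $|\nabla z|\le CL$ a.e.\ in $B_s$. Testing the equations for $w_s$ and $z$ against each other, and taking the supremum over $f$, we obtain
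\begin{equation}\label{dual}
\norm{w_s}_{L^1(B_{2s})}\le CL\int_{B_s}|A-A^0||\nabla u| .
\end{equation}

Step 2: The exponent $1/2$. Since $\int_{B_8}|A-A^0|^2\le C\beta$, \eqref{dual} gives $\norm{w_4}_{L^1(B_8)}\le CL\beta^{1/2}$. The energy estimate gives $\norm{\nabla v_4}_{B_4}\le C$, and so $|\nabla v_4|\le CL$ in $B_2$. In $B_2$ we have
\[
\nabla\cdot(A\nabla w_4)=\nabla\cdot\big((A^0-A)\nabla v_4\big).
\]
Hence \eqref{cacc} yields $\norm{\nabla w_4}_{B_1}\le CL\beta^{1/2}$.

Step 3: The exponent $1$. Writing $u=v_4+w_4$, we find
\[
\int_{B_1}|A-A^0||\nabla u|\le CL\beta+C\beta^{1/2}\norm{\nabla w_4}_{B_1}\le CL\beta .
\]
Now \eqref{dual} with $s=1$ proves the lemma with $v=v_1$.
\end{proof}

We next choose the flat reference configuration at a point $x_0\in B_{1/2}$, following the geometric idea of \cite{LV,DX}. Let $j_0$ minimize $|\psi_j(x_0')-x_{0,d}|$, and set
\[
\psi_j^0(x')=\psi_j(x_0')+\nabla\psi_{j_0}(x_0')\cdot(x'-x_0'),\qquad\Sigma=\bigcup_{j=1}^N\big\{|x_d-\psi_j^0|\le2|\psi_j-\psi_j^0|\big\}.
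\]
The graphs of the $\psi_j^0$ are ordered parallel hyperplanes. Outside $\Sigma$, the numbers $x_d-\psi_j(x')$ and $x_d-\psi_j^0(x')$ have the same sign for every $j$.

\begin{lemma}\label{lem.geo}
For $r\le1/4$, we have $|\Sigma\cap B_r(x_0)|\le CN\big(\sqrt r+\varrho(\sqrt r)\big)r^d$.
\end{lemma}

\begin{proof}
Suppose that the $j$th set in the union meets $B_r(x_0)$. Then $|\psi_j(x_0')-x_{0,d}|\le6\Lambda r$, and the same holds for $j_0$ by minimality. Because the graphs are ordered, $F=|\psi_j-\psi_{j_0}|$ is a nonnegative $C^1$ function, and $F(x_0')\le12\Lambda r$. Moving a distance $\sqrt r$ from $x_0'$ in the direction of $-\nabla F(x_0')$ gives
\[
0\le12\Lambda r-\sqrt r\,|\nabla F(x_0')|+2\sqrt r\,\varrho(\sqrt r).
\]
Hence $|\nabla\psi_j(x_0')-\nabla\psi_{j_0}(x_0')|\le12\Lambda\sqrt r+2\varrho(\sqrt r)$. It follows that $|\psi_j-\psi_j^0|\le Cr(\sqrt r+\varrho(\sqrt r))$ for $|x'-x_0'|<r$. Integrate in $x'$ and sum over $j$.
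\end{proof}

\subsection{Iteration and conclusion}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Apply (R1) and (R2). By homogeneity, it suffices to prove \eqref{main} with $1$ in place of $\cB$ on the right, under the assumption that $\cB$ is at most a small constant depending on $d,m,\Lambda$. Fix a Lebesgue point $x_0\in D\cap B_{1/2}$ of $|\nabla u|^2$, and center all balls at $x_0$. Define
\[
(A^0,h^0)(x)=(A_j,h_j)(Mx)\qquad\text{for }\psi_j^0(x')<x_d<\psi_{j+1}^0(x'),
\]
where $\psi^0_0=-\infty$ and $\psi^0_{N+1}=\infty$. This pair is layered, and it agrees with $(A,h)$ outside $\Sigma$.

Step 1: The interior setting. Let $\tilde u,\tilde A,\tilde A^0$ be obtained by (R3), and let $R_0=1/4$. By Theorem \ref{thm.flat}, $\tilde A^0$ and its adjoint have the Lipschitz property with $L=C^n$. By Lemma \ref{lem.geo},
\begin{equation}\label{beta}
\beta(r):=\fint_{B_r}|\tilde A-\tilde A^0|\le CN\big(\sqrt r+\varrho(\sqrt r)\big),\qquad r\le R_0 .
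\end{equation}
We combine Lemmas \ref{lem.L1} and \ref{lem.iter}, let $K\to\infty$, and use \eqref{cacc}. For every $R\le R_0$, this gives
\begin{equation}\label{point}
|\nabla u(x_0)|\le CL\exp\Big(CL^3\sum_{k\ge0}\beta(8^{-k}R)\Big)R^{-d/2}\big(\norm{\nabla u}_{L^2(D)}+1\big).
\end{equation}
For (i), take $R=R_0$. The sum is at most $CN$ by \eqref{dini}. For (ii), the sum is at most $C_\alpha NR^{\alpha/2}$. With $R=R_0(NL^3)^{-2/\alpha}$, the constant in \eqref{point} is then at most $C_\alpha L^{1+3d/\alpha}N^{d/\alpha}$. For (iii), $\Sigma$ is a null set, so $\beta=0$ and we take $R=R_0$.

Step 2: The Dirichlet and Neumann settings. Let $f=\psi_1-\psi_1^0$ and $t(x)=x_d-\psi_1^0(x')$. Then $f(x_0')=0$ and $t(x_0)>0$. Define
\[
\pi(x)=x+(|t|-t)e_d,\qquad\Psi(x)=x+\sgn(f)\,\big(|f|-t/2\big)_+e_d .
\]
The map $\pi$ folds space onto $\{t\ge0\}$. Over $\{|x'|<1\}$, $\Psi$ maps $\{t\ge0\}$ onto $\{x_d\ge\psi_1\}$. It is Lipschitz, it preserves $x'$, and $\partial_d\Psi_d\in\{\frac12,1,\frac32\}$. It is therefore bi-Lipschitz with constant $C$. Moreover, $\Psi$ is the identity where $t>2|f|$, and in particular outside $\Sigma$.

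The map $\Theta=\Psi\circ\pi$ is the identity near $x_0$. For a small $R_0=R_0(d,\Lambda)$, both $\pi$ and $\Theta$ map $B_{R_0}$ into $B_{1/4}$. Let $\kappa=\sgn t$ in the Dirichlet setting and $\kappa=1$ in the Neumann setting. With $T=\nabla\Theta$, put
\begin{gather*}
u^\sharp=\kappa\,u\circ\Theta,\qquad h^\sharp=\kappa\,|\det T|\,(h\circ\Theta)\,T^{-\top},\\
A^\sharp\xi=|\det T|\,\big[(A\circ\Theta)(\xi T^{-1})\big]T^{-\top}.
\end{gather*}
This is a change of variables followed by an odd or even reflection. Hence $A^\sharp$ is $C$-elliptic,
\[
\nabla\cdot(A^\sharp\nabla u^\sharp)=\nabla\cdot h^\sharp\quad\text{in }B_{R_0},\qquad\norm{\nabla u^\sharp}_{L^2(B_{R_0})}\le C\norm{\nabla u}_{L^2(D)} .
\]

Transform $(A^0,h^0)$ by the same formulas, with $\pi$ in place of $\Theta$. The resulting pair is layered with modulus $C\omega$, because $M\pi(x)=Mx+(|t|-t)Me_d$ and $\nabla\pi$ depends only on $\sgn t$. It agrees with $(A^\sharp,h^\sharp)$ a.e.\ outside $\pi^{-1}(\Sigma)$, and
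\[
|\pi^{-1}(\Sigma)\cap B_r|\le2|\Sigma\cap B_{Cr}| .
\]
After (R3), the two transformed pairs therefore satisfy \eqref{beta}, with $\beta=0$ in case (iii). Since $u^\sharp=u$ near $x_0$, the argument of Step 1 applies without change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.large}]
Apply (R1), normalize $\cB$ as above, and apply (R3). For $j\in\mathcal J$, the function $h_j$ still depends only on $x$. Let $P_j$ be the periodic tensor obtained from the formula for $\tilde A$ in $\Omega_j$ by freezing $h_j$ at $x_0$. Then $|\tilde A-P_j|\le C\omega(r)$ in $\Omega_j\cap B_{8r}(x_0)$.

Let $\bar A=\widehat P_j$ in $\Omega_j$ for $j\in\mathcal J$, and let $\bar A=\tilde A$ elsewhere. This tensor satisfies (A2), with a larger $\Lambda$. The hypotheses of Theorem \ref{thm.main} persist when a ball contained in $B_1$ is rescaled to $B_1$. Hence $\bar A$ has the Lipschitz property in $B_1$, with a constant depending only on $d,m,\Lambda,n,N$.

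Take $R=1/2$. By Lemma \ref{lem.hom}, the hypotheses of Lemma \ref{lem.iter} hold as long as $r_k\ge\e$, with
\[
\delta_k=C\big(\omega(r_k)+(\e/r_k)^\sigma\big).
\]
The sum of these numbers is bounded independently of $\e$. Thus $\Phi(\tilde u;r)\le C\Phi(\tilde u;1/2)$ for $\e\le r\le1/2$. For $r\le1/4$ the theorem follows from \eqref{cacc}, and for $r>1/4$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.criterion}]
In this proof, $C$ may also depend on $n,J,K_0,\mu$ and on the common Lipschitz constant that is assumed.

Part (i), sufficiency. Let $u$ be harmonic for the oscillating tensor in $B_R(x_0)\subset B_1$. The numbers $\e_j$ cut $(0,R)$ into at most $J+1$ intervals. For one such interval $(a,b)$, let $\bar A=\sum_j\one_{E_j}C_j$, where
\[
C_j=\widehat A_j\quad\text{if }\e_j\le a,\qquad C_j=A_j(y_j+x_0/\e_j)\quad\text{if }\e_j\ge b .
\]
For $r_k=8^{-k}b>a$ with $k\ge1$, apply Lemma \ref{lem.hom} to those $E_j$ for which $\e_j\le a$. We may take $\eta=a/r_k$ and $\delta=\omega(8r_k/b)$. (If $a=0$, there are no such sets and the energy estimate suffices.) The errors have bounded sum, so Lemma \ref{lem.iter} gives $\Phi(u;r)\le C\Phi(u;b)$ for all positive $r\in[a,b]$. Chaining the intervals gives $\Phi(u;r)\le C\Phi(u;R)$ for $0<r\le R$, which implies the Lipschitz property.

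Part (i), necessity. Let $v$ be harmonic for $\sum_j\one_{E_j}C_j$ in a ball $B\subset B_1$. Let $\e_j\to0$ if $C_j=\widehat A_j$. Otherwise choose $y_j$ with $C_j=A_j(y_j)$ and let $\e_j\to\infty$. Let $u^\e\in v+H^1_0(B)$ be harmonic for the oscillating tensor, so that $\norm{\nabla u^\e}_B\le\Lambda^2\norm{\nabla v}_B$.

Along a subsequence, $u^\e\rightharpoonup u$ and the fluxes converge weakly to a divergence-free field. In $E_j\cap B$ this field equals $C_j\nabla u$. This follows from the classical homogenization theorem \cite{Sh} if $\e_j\to0$, and from uniform convergence of the coefficients if $\e_j\to\infty$. Hence $u=v$, and the uniform bound for $\nabla u^\e$ passes to $\nabla v$.

Part (ii). Let $u$ be harmonic in $B_R(x_0)\subset B_1$, and apply Lemma \ref{lem.period} with $\theta=1/8$. Set
\[
P_{j,k}(x)=A_j\big(Mx_0+M_k(x-x_0)\big),\qquad\bar A_k=\sum_j\one_{E_j}\widehat{P_{j,k}},\qquad\delta_k=\omega(\eta_k)+\eta_k^\sigma .
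\]
Then $P_{j,k}$ is $\ell_k\Z^d$-periodic, $|A_j(Mx)-P_{j,k}(x)|\le C\delta_k$ in $B_{8r_k}$, and $\sum_k\delta_k\le C$. For $k\ge1$, Lemma \ref{lem.hom} gives an $\bar A_k$-harmonic $v_k$ in $B_{r_k}$ with
\[
\Phi(u-v_k;r_k)\le C\delta_k\Phi(u;r_{k-1}).
\]
With $\tau_k=\delta_k+\delta_{k-1}$, Lemma \ref{lem.hat} gives $|\bar A_k-\bar A_{k-1}|\le C_3\tau_k$ for a constant $C_3$.

For $k\ge2$, the difference $w_k=v_k-v_{k-1}$ satisfies
\[
\nabla\cdot\big(\bar A_k\nabla w_k+(\bar A_k-\bar A_{k-1})\nabla v_{k-1}\big)=0\quad\text{in }B_{r_k}.
\]
Thus the pair $(w_k,\,C_3\Lambda^3\tau_kv_{k-1})$ is harmonic for a triangular, piecewise constant tensor for $2m$ equations. Its diagonal blocks are $\bar A_k$ and $\bar A_{k-1}$, and its off-diagonal block has norm at most $\Lambda^{-3}$. It is therefore $2\Lambda^3$-elliptic. By the hypothesis and \eqref{PhiLip}, for $K\ge k$,
\[
\Phi(w_k;r_K)\le C\big(\Phi(w_k;r_k)+\tau_k\Phi(v_{k-1};r_k)\big)\le C\tau_k\max_{i<k}\Phi(u;r_i).
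\]
The hypothesis applied to $(v_1,0)$ gives $\Phi(v_1;r_K)\le C\Phi(u;R)$. Since $u=(u-v_K)+v_1+\sum_{k=2}^Kw_k$, we obtain
\[
\Phi(u;r_K)\le C\Phi(u;R)+C\sum_{k=1}^K\tau_k\max_{i<k}\Phi(u;r_i).
\]
The discrete Gronwall inequality completes the proof.
\end{proof}

\begin{remark}
In part (i), the interval $(\max_j\e_j,R)$ uses neither the continuity of the $A_j$ nor the frozen tensors. For measurable periodic phases, the large-scale estimate therefore holds as soon as $\sum_j\one_{E_j}\widehat A_j$ has the Lipschitz property. If all the $\widehat A_j$ coincide, it holds for every partition with thin boundaries.
\end{remark}

\section{Sharpness}

We prove Theorem \ref{thm.sharp}. The constant $C(n,N)$ is positive and nondecreasing in both arguments, so it is enough to consider large $n$ or $N$.

Parts (i) and (ii) use one model solution. For a function $b$, let $A[b]=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. For $0<\lambda<1/2$ and a small absolute constant $s>0$, let
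\[
W=x_1x_2(\lambda^2+|x|^2)^{-s/2}.
\]
Direct differentiation gives
\[
\partial_1\partial_2W=(1+O(s))(\lambda^2+|x|^2)^{-s/2},\qquad\Delta W=O(s)(\lambda^2+|x|^2)^{-s/2}.
\]
Put $b=-\Delta W/\partial_1\partial_2W$ and $\bar u=\partial_1W$. Then $\Delta\bar u+\partial_1(b\,\partial_2\bar u)=0$, so $\bar u$ is $A[b]$-harmonic. If $s$ is small enough, then
\begin{equation}\label{model}
\begin{gathered}
|b|\le\frac1{2\pi},\qquad|\nabla^kb|\le C\lambda^{-k},\qquad|\nabla^k\bar u|\le C\lambda^{1-k-s}\qquad(k=1,2),\\
\norm{\nabla\bar u}_{L^2(B_1)}\le C,\qquad|\nabla\bar u|\ge c\lambda^{-s}\ \text{ in }B_\lambda .
\end{gathered}
\end{equation}

\subsection{The number of frequencies}
Let $\lambda=2^{-K}$ and $Mx=(2^{k-3}x)_{0\le k\le K}$, so that $n=2K+2$. For $x,z\in B_1$, consider the largest $k\le K$ with $2^{k-3}|x-z|_\infty\le1/2$. The corresponding component of $M(x-z)$ shows that
\[
\dist_{\T^n}(Mx,Mz)\ge c\min\{1,2^K|x-z|\}.
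\]
By \eqref{model}, $|b(x)-b(z)|\le C\dist_{\T^n}(Mx,Mz)$. By Lipschitz extension and truncation, $b(x)=\tilde b(Mx)$ in $B_1$, where $\tilde b$ is $C$-Lipschitz on $\T^n$ and $|\tilde b|\le1/(2\pi)$. Hence $C(2K+2,1)\ge c\,2^{sK}$.

For periodic phases we use the invariance of the equation under changes of variables. Let $X$ be a smooth diffeomorphism of $\R^2$ such that $X(y)=2y$ near $0$, and $X(y)-y$ is $\Z^2$-periodic and supported in $\Z^2+B_{1/4}$. The tensor
\[
A_*=\det(\nabla X)(\nabla X)^{-1}(\nabla X)^{-\top}
\]
is smooth and periodic, and it equals $I$ near $0$. Starting from $A^{(0)}=I$, define
\[
A^{(k+1)}(x)=A_*(x/\e)\quad\text{if }|x_2|<\e/2,\qquad A^{(k+1)}(x)=A^{(k)}(x)\quad\text{otherwise},
\]
where $\e=\e_{k+1}$ is to be chosen. Each $A^{(k)}$ equals $I$ in some ball $B_{2\tau}$, with $\tau$ depending on $k$. Let $u_k\in x_1+H^1_0(B_1)$ be $A^{(k)}$-harmonic. Then $\norm{\nabla u_k}_{L^2(B_1)}\le C$, and $u_{k+1}\to u_k$ in $H^1(B_1)$ as $\e\to0$.

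Let $X_\e(x)=\e X(x/\e)$ in the strip and $X_\e(x)=x$ outside it. For small $\e$, the function $u_{k+1}\circ X_\e^{-1}$ is harmonic in $B_\tau$, and it tends to $u_k$ in $L^2(B_\tau)$. Since $\nabla X_\e(0)=2I$, it follows that $\nabla u_{k+1}(0)\to2\nabla u_k(0)$. Choosing the $\e_k$ successively, we obtain $|\nabla u_K(0)|\ge(3/2)^K$ with $n=N=2K$. This proves (i).

\subsection{The number of interfaces}
We produce $b$ as a beat between the layers and the microstructure. Let
\[
F(t,z)=\tfrac12\cos(2\pi t)\,\sgn\sin\big(2\pi(t+z)\big),\qquad\bar F(z)=\int_0^1F(t,z)\,dt=\frac1\pi\sin(2\pi z).
\]
Put $f=\frac1{2\pi}\arcsin(\pi b)$, so that $\bar F(f)=b$. With $\e=\lambda^3$, define
\[
b^\e(x)=F(x_2/\e,f(x)),\qquad\varphi(x)=x_2+\e f(x).
\]
The tensor $A[b^\e]$ alternates between the two materials $A[\pm\frac12\cos(2\pi x_2/\e)]$ across the curves $\{\varphi\in\frac\e2\Z\}$. By \eqref{model}, $\norm{\varphi-x_2}_{C^2}\le C\lambda$. For small $\lambda$, these curves are ordered graphs with uniformly bounded first and second derivatives. At most $C\lambda^{-3}$ of them meet $B_1$, and $n=1$.

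The function $G(t,z)=\int_0^t(F(t',z)-\bar F(z))\,dt'$ is periodic and Lipschitz. Hence $\Gamma(x)=\e G(x_2/\e,f(x))$ satisfies
\[
|\Gamma|\le C\e,\qquad|\partial_1\Gamma|+|b^\e-b-\partial_2\Gamma|\le C\e/\lambda\quad\text{a.e.}
\]
With $q=\partial_2\bar u$, we have
\[
\nabla\cdot(A[b^\e]\nabla\bar u)=\partial_1\big((b^\e-b)q\big)=\partial_1\big[(b^\e-b-\partial_2\Gamma)q-\Gamma\partial_2q\big]+\partial_2\big[\partial_1(\Gamma q)\big].
\]
Both brackets are bounded by $C\e\lambda^{-1-s}=C\lambda^{2-s}$. Thus the $A[b^\e]$-harmonic function $u\in\bar u+H^1_0(B_1)$ satisfies $\norm{\nabla(u-\bar u)}_{L^2(B_1)}\le C\lambda^{2-s}$. On the other hand, $\norm{\nabla\bar u}_{L^2(B_\lambda)}\ge c\lambda^{1-s}$. For small $\lambda$ we conclude that
\[
\norm{\nabla u}_{L^2(B_1)}\le C,\qquad\norm{\nabla u}_{L^\infty(B_\lambda)}\ge c\lambda^{-s}.
\]
Taking $\lambda$ comparable to $N^{-1/3}$ gives $C(1,N)\ge cN^{s/3}$, which proves (ii).

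\begin{remark}
On the same layers, piecewise constant tensors have the Lipschitz property uniformly in $N$. Indeed, the variables $(x_1,\varphi(x))$ make the interfaces parallel, and Theorem \ref{thm.main}(iii) applies. The growth is therefore caused by the interaction of the layers with the oscillation. If we group the layers into two sets according to their material, the example also shows that the constants in Theorem \ref{thm.criterion} must depend on the constants in the thin boundary condition.
\end{remark}

\subsection{The Dini condition}
This example is of a classical type. Let $\psi(t)=a\int_0^{|t|}\varrho$, with $a\in(0,1/2]$ so small that $|\psi'|\le1/4$ on $[-1,1]$. Then $\psi'$ has modulus $\varrho$, and $\psi(t)\ge a|t|\varrho(|t|)/2$ by concavity. Set
\[
E=\{|x_1|<1,\ 0<x_2<\psi(x_1)\},\qquad w=\partial_2\Big(\frac1{2\pi}\log|\cdot|*\one_E\Big).
\]
Then $u=(x_2)_+-w$ belongs to $H^1(B_1)$ and solves $\Delta u=\nabla\cdot(e_2\one_{\{x_2>\psi\}})$. For $0<\tau<1/4$,
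\[
-\partial_2u(0,-\tau)=\frac1{2\pi}\int_E\frac{y_1^2-(y_2+\tau)^2}{\big(y_1^2+(y_2+\tau)^2\big)^2}\,dy .
\]
The part of $E$ with $|y_1|<4\tau$ has area $O(\tau^2)$ and contributes $O(1)$. On the rest, $y_2+\tau\le|y_1|/2$, so the integrand is at least $c/y_1^2$. Therefore
\[
|\partial_2u(0,-\tau)|\ge ca\int_{4\tau}^1\frac{\varrho(t)}t\,dt-C\longrightarrow\infty\qquad\text{as }\tau\to0 .
\]
This proves (iii) and completes the proof of Theorem \ref{thm.sharp}.

\end{document}
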